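# The de Rham and Riemann–Hilbert theorems beyond perturbation are independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Kremnizer defined a de Rham space in $C^\infty$-geometry by contracting infinitesimals of all orders of vanishing. We compute its cohomology for every compact subset of $\mathbb R^n$, and prove the de Rham theorem for all compact sets with finite Betti numbers and all locally contractible closed sets. For arbitrary closed sets, we show that the de Rham theorem and the Riemann–Hilbert correspondence for vector bundles are independent of ZFC. Both fail under the continuum hypothesis, and both hold after adding $\beth_\omega$ Cohen reals. We also settle the summation problem of this theory: the analogue of Borel's lemma is false, and its natural correction is independent of ZFC.

## 1. Introduction

### Definitions

For an ideal $I$ of a $C^\infty$-ring $B$, let $\sqrt[\infty]{I}=\{b:(B/I)\{b^{-1}\}=0\}$, and put $B_{\rm red}=B/\sqrt[\infty]{0}$. Let $X\subset\mathbb R^n$ be closed, with vanishing ideal $\mathfrak m_X$. Its *$\infty$-de Rham space* [BK] is the functor
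$$X_\infty(B)=\operatorname{Hom}\big(C^\infty(\mathbb R^n)/\mathfrak m_X,\ B_{\rm red}\big).$$
Any finitely generated ideal with zero set $X$ gives the same functor. So this covers all manifolds and all affine derived manifolds.

The test rings $B$ may range over any small full subcategory of $C^\infty$-rings containing the finitely presented ones. One may equally use derived $C^\infty$-rings, with $B_{\rm red}=(\pi_0B)_{\rm red}$. Our results do not depend on this choice.

As usual, $R\Gamma(F,\mathcal O)$ is the derived limit of $B$ over all pairs $(B,\,x\in F(B))$. A vector bundle of rank $r$ on $F$ is a family of rank $r$ projective modules over these rings, compatible with base change. Vector bundles on $X_\infty$ are the finite-rank objects among the $D$-modules proposed in [BK].

For compact $K\subset\mathbb R^N$, the ring of functions on the $\infty$-nilpotent neighbourhood of $K$ is
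$$\widehat{\mathcal O}_K=\varprojlim_{f^{-1}(0)=K}C^\infty(\mathbb R^N)/(f).$$
It is the non-perturbative analogue of the ring of formal power series.

### What was known

Borisov and Kremnizer present $X_\infty$, for sufficiently regular $X$, as a quotient by the $\infty$-nilpotent neighbourhood of the diagonal. They prove that smooth germs along $K$ inject into $\widehat{\mathcal O}_K$. They leave open whether every element of $\widehat{\mathcal O}_K$ can be summed to a germ, remarking that "we might have obstructions to integrability" [BK, §3.3]. Integrability is a hypothesis in the sequel [BK2].

For ordinary nilpotents, the de Rham theorem holds for subanalytic sets [BP] and fails for a convergent sequence [T]. Taroyan [T] states that with $\infty$-nilpotents it holds for every derived manifold, and suggests a Riemann–Hilbert correspondence by analogy with analytic de Rham stacks [RC, S]. Theorem B below shows that this statement cannot be proved in ZFC when functions on a stack mean $R\Gamma(-,\mathcal O)$.

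### Results

Let $\Omega$ be the set of *weights* $w:\mathbb N\to\{1,2,\dots\}$, ordered pointwise. For a set $I$, put
$$S_w(I)=\{x\in\ell^\infty(I)^{\mathbb N}:\ \sup_i w(i)\|x_i\|<\infty\}.$$
These spaces form an inverse system under inclusion. For $p\ge1$ let $L^p=\varprojlim^p_w S_w(\mathrm{point})$. We write $H^q(X)$ for sheaf cohomology with constant real coefficients. There is a natural comparison map $H^*(X)\to H^*(X_\infty,\mathcal O)$, defined in §2.

Let $C^{(\infty)}_K$ be the ring of germs along $K$ which, for each $m$, are $C^m$ on some neighbourhood of $K$. The neighbourhood may shrink as $m$ grows.

**Theorem A (ZFC).**

1. For compact $X\subset\mathbb R^n$,
$$H^k(X_\infty,\mathcal O)\ \cong\ H^k(X)\ \oplus\bigoplus_{q<k,\ \dim H^q(X)=\infty}L^{k-q},$$
and the comparison map is the inclusion of the first summand.
2. The comparison map is an isomorphism if $X$ is compact with finite Betti numbers, or closed and locally contractible.
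3. It is an isomorphism for all closed $X$ if and only if $L^p=0$ for all $p\geq1$.
4. The embedding of smooth germs extends to an embedding $C^{(\infty)}_K\subset\widehat{\mathcal O}_K$. Already for $K=\{0\}\subset\mathbb R$, some elements of $\widehat{\mathcal O}_K$ are not smooth germs.

**Theorem B.** Each of the following statements is false under the continuum hypothesis (CH), and true after adding at least $\beth_\omega$ Cohen reals to any model of ZFC.

- **(dR)** For every closed $X\subset\mathbb R^n$, the map $H^*(X)\to H^*(X_\infty,\mathcal O)$ is an isomorphism.
- **(RH)** For every closed $X\subset\mathbb R^n$ and every $r$, the functor $\Lambda\mapsto\Lambda\otimes\mathcal O$ is an equivalence from rank $r$ real local systems on $X$ to rank $r$ vector bundles on $X_\infty$.
- **(Sum)** For every compact $K\subset\mathbb R^N$, we have $\widehat{\mathcal O}_K=C^{(\infty)}_K$.

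So each is independent of ZFC, provided ZFC is consistent.

Under CH, the de Rham theorem holds for a compact set exactly when its Betti numbers are finite. The compact case of Theorem A(2) is therefore optimal. We make no claim about crystals of infinite rank.

The positive half of Theorem B rests on the following vanishing theorem.

**Theorem C.** After adding at least $\beth_\omega$ Cohen reals, $\varprojlim^p_wS_w(I)=0$ for all $p\ge1$ and all sets $I$.

For systems built from direct sums of discrete groups, such results are due to Bergfalk and Lambie-Hanson [BL], Bergfalk, Hrušák and Lambie-Hanson [BHL], and Bannister [Ba]. Theorem C is an Archimedean counterpart. We follow the plan of [BHL, Ba]: trivialize a cocycle on many Cohen reals by subdivision, then propagate. Their use of finite supports is replaced here by an approximation argument and an ultralimit.

The groups $L^p$ are the derived completions of $\bigoplus_{\mathbb N}\mathbb R$ in the sense of [Pa, Pr]. The non-vanishing of $L^1$ under CH is essentially known; see Schmerbeck's example in [W], and compare [MP]. We include a proof.

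## 2. Reduction to pro-rings

We use two published facts.

- For an ideal $I\subset C^\infty(\mathbb R^N)$, one has $g\in\sqrt[\infty]I$ if and only if $I$ contains a function with the same zero set as $g$ [MR, Lemma 2.2].
- For a morphism $x$ of $C^\infty$-rings, $x^{-1}(\sqrt[\infty]0)=\sqrt[\infty]{\ker x}$ [BK, Proposition 3].

Let $K\subset\mathbb R^N$ be closed and $E=C^\infty(\mathbb R^N)$. The set $\mathcal Z(K)=\{f\in E:f^{-1}(0)=K\}$ is directed by divisibility. Let $\mathcal N_K(B)$ consist of the maps $x:E\to B$ which kill $\mathfrak m_K$ in $B_{\rm red}$. By the two facts, this means that $x$ kills some $f\in\mathcal Z(K)$ in $B_{\rm red}$, or equivalently that it kills some $f\in\mathcal Z(K)$ in $B$. Hence
$$\mathcal N_K=\operatorname*{colim}_{f\in\mathcal Z(K)}\operatorname{Spec}E/(f).\tag{1}$$

Formula (1) also holds on derived test rings if $K$ is nowhere dense. In that case $f$ is not a zero divisor, so $\operatorname{Spec}E/(f)$ is its derived zero locus. The fibre of this locus over $x$ is the space of paths from $x(f)$ to $0$ in $B$. If the fibre is nonempty, the transition from $f$ to $f^2$ is the loop map of squaring $(B,0)\to(B,0)$. Squaring is zero on $\pi_k$ for $k\ge1$. So the colimit of the fibres is empty or contractible, as required.

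We may assume that $X$ is nowhere dense, by embedding $\mathbb R^n$ in $\mathbb R^{n+1}$. The map $\mathcal N_X\to X_\infty$ is objectwise surjective, because $C^\infty(\mathbb R^n)$ is free. The $p$-th term of its Čech nerve is $\mathcal N_{K^p}$, where $K^p$ is the diagonal copy of $X$ in $(\mathbb R^n)^{p+1}$. Indeed, for $f\in\mathcal Z(X)$, the function $f(x_0)^2+\sum_i|x_i-x_0|^2$ lies in $\mathcal Z(K^p)$.

Write $E^p=C^\infty((\mathbb R^n)^{p+1})$, and let $\mathbf E^p$ be the pro-ring $\{E^p/(f)\}_{f\in\mathcal Z(K^p)}$. Since $R\Gamma(-,\mathcal O)$ takes homotopy colimits to limits,
$$R\Gamma(X_\infty,\mathcal O)=R\varprojlim\mathbf E^\bullet.\tag{2}$$
Here $R\varprojlim$ is the derived limit on bounded-below complexes of pro-vector spaces. In the same way, vector bundles on $X_\infty$ are descent data of projective modules over $\mathbf E^\bullet$.

Let $\mathcal G^p$ be the ring of smooth germs along $K^p$. This is the smooth Alexander–Spanier complex, and it computes $H^*(X)$. Its terms are the sections of soft sheaves on $X$, and inserting a base point contracts each stalk complex onto $\mathbb R$. A function vanishing near $K^p$ lies in every $(f)$. We therefore have a map $\mathcal G^\bullet\to\mathbf E^\bullet$, which induces the comparison map.

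## 3. A summation lemma

Let $K\subset\mathbb R^N$ be compact and nonempty. Fix bounded open sets $W_j$ with $\overline{W}_{j+1}\subset W_j$ and $\bigcap_j W_j=K$. Let $C_j$ be the space of smooth functions on $W_j$ with all derivatives bounded, and let $\|\cdot\|_{j,m}$ be the $C^m$ norm on $W_j$. Define
$$P_w=\Big\{x\in\prod_jC_j:\ \|x_j\|_{j,m}=O(1/w(j))\text{ for each }m\Big\},$$
$$J_w=\{g\in E:\ (g|_{W_j})_j\in P_w\}.$$
Each $J_w$ is an ideal of $E$. Let $\theta$ be the shift: $(\theta x)_0=0$ and $(\theta x)_{j+1}=x_j|_{W_{j+1}}$.

We will often use the following observation: *a real sequence which is $O(1/w(j))$ for every weight $w$ is eventually zero.*

**Lemma 1.**

(a) The families of ideals $\{J_w\}$ and $\{(f)\}_{f\in\mathcal Z(K)}$ are mutually cofinal.

(b) For every weight $v$ there is a weight $w$ with the following property. If $y\in\prod C_j$ and $(1-\theta)y\in P_w$, then $(g|_{W_j}-y_j)_j\in P_v$ for some $g\in E$.

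(c) With $\mathbf P=\{P_w\}$, there is an exact sequence of pro-vector spaces
$$0\to\mathbf P\xrightarrow{1-\theta}\mathbf P\to\{E/J_w\}\to0.$$
It is natural for linear maps of the ambient spaces that respect the sets $W_j$.

*Proof.* Choose $\chi_j\in C_c^\infty(W_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $W_{j+1}$.

(a) Let $w$ be increasing. Put $f=\sum_i\epsilon_i(1-\chi_i)$, where $\epsilon_i=2^{-i}/(w(i)\|1-\chi_i\|_{C^i})$. Then $f\in\mathcal Z(K)$. The terms with $i<j$ vanish on $W_j$, so $f\in J_w$.

Conversely, let $f\in\mathcal Z(K)$. The function $q_j=(\chi_j-\chi_{j+1})/f$ lies in $C_c^\infty(W_j)$. Take $w(j)\ge2^j(1+\|q_j\|_{C^j})$. Every $g\in J_w$ vanishes on $K$, the series $\sum_j gq_j$ converges in $E$, and
$$g=f\cdot\Big((1-\chi_0)g/f+\sum_j gq_j\Big).$$

(b) We may assume that $v$ is increasing. Take $w(i)\ge2^iv(i)\|\chi_i\|_{C^i}$. Put $x=(1-\theta)y$ and $g=\sum_i\chi_ix_i$. This series converges in $E$. On $W_j$,
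$$g-y_j=-x_j+\sum_{i\ge j}\chi_ix_i,$$
which is $O(1/v(j))$ in every $C^m$ norm.

(c) The map $1-\theta$ is bijective on $\prod C_j$. Map $E$ into this product by constant sequences. The families $\{(1-\theta)^{-1}P_w\}$ and $\{E+P_w\}$ are mutually cofinal: one direction is (b), and the other is immediate. Finally, $(E+P_w)/P_w=E/J_w$. ∎

**Proof of Theorem A(4).** By (a), $\widehat{\mathcal O}_K=\varprojlim E/J_w$. Say that an element $(g_w)$ of this limit *represents* $g\in C^{(\infty)}_K$ if
$$\|g-g_w\|_{j,m}=O(1/w(j))\quad\text{as }j\to\infty,\text{ for all }m\text{ and }w.\tag{3}$$
Under (3), $g$ determines each $g_w$ modulo $J_w$. By the observation above, $(g_w)$ determines $g$.

Every $g$ is represented. Choose nondecreasing $m_j\to\infty$ such that $g$ is $C^{m_j}$ near $\overline W_j$ for large $j$. Approximate $g$ by smooth functions $y_j$ in the norms $\|\cdot\|_{j,m_j}$. Since the errors can be made to decay as fast as we like, (b) produces $g_w$.

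Now take $K=\{0\}\subset\mathbb R$ and $W_j=(-4^{-j},4^{-j})$. Let $\psi_j$ be a bump function supported in $(4^{-j-1},4^{-j})$ and equal to $1$ near $z_j=4^{-j}/2$. For sufficiently small $\epsilon_j>0$, the function $\sum_j\epsilon_j\psi_j(x)|x-z_j|^{2j+1}$ is $C^{2m}$ on $W_m$ for each $m$. It is smooth on no neighbourhood of $0$. ∎

## 4. The cohomology of $X_\infty$

Let $X$ be compact and nonempty. Put $\delta_j=4^{-j}$ and
$$W_j^p=\bigcup_{z\in X}B(z,\delta_j)^{p+1}.$$
These neighbourhoods of $K^p$ are respected by the simplicial maps. Applying §3, we obtain complexes $C_j^\bullet$ and ideals $J_w^p$, with $\mathbf E^\bullet\cong\{E^\bullet/J_w^\bullet\}$.

### A finite-dimensional model

Let $\mathcal A$ be the following additive category. An object is a sequence $(A_j)$ of vector spaces, each equipped with norms $\|\cdot\|_m$ for $m\in\mathbb N$. A morphism is a matrix with finitely many nonzero diagonals, each of whose entries is bounded from $\|\cdot\|_m$ to $\|\cdot\|_m$ for every $m$.

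The definition of $\mathbf P$ makes sense for any object of $\mathcal A$, and gives an additive functor to pro-vector spaces. Indeed, a matrix $(M_{ij})$ sends $P_w$ into $P_v$ once
$$w(j)\ge\sum_iv(i)\max_{m\le j}\|M_{ij}\|_m.$$
The direct sum $\bigoplus_j$ is another additive functor on $\mathcal A$, and it maps naturally to $\mathbf P$.

Let $\mathrm{Tel}=\operatorname{Cone}(1-\theta:C^\bullet\to C^\bullet)$, a complex in $\mathcal A$. We have $\mathcal G^\bullet=\operatorname{colim}_jC_j^\bullet$. Together with Lemma 1(c), this shows that the map $\mathcal G^\bullet\to\mathbf E^\bullet$ is quasi-isomorphic to $\bigoplus\mathrm{Tel}\to\mathbf P(\mathrm{Tel})$.

**Lemma 2.** In $\mathcal A$, the complex $\mathrm{Tel}$ is homotopy equivalent to a complex $Z$ whose terms are sequences of finite-dimensional normed spaces.

*Proof.* Choose a finite $\delta_{j+1}$-dense set $F_j\subset X$. For $a\in F_j$, choose $\varphi_{j,a}\in C_c^\infty(B(a,3\delta_{j+1}))$ so that $\sum_a\varphi_{j,a}=1$ on $W^0_{j+1}$. Note that
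$$\varphi_{j,a}\not\equiv0\text{ on }B(z,\delta_{j+1})\ \Longrightarrow\ a\in B(z,\delta_j).\tag{4}$$

Let $D_j^p$ be the space of functions on the finite set $W_j^p\cap F_j^{p+1}$, with every $\|\cdot\|_m$ equal to the sup norm. Let $\alpha:C_j^\bullet\to D_j^\bullet$ be restriction. For $\mathbf a\in F_j^{p+1}$, write $\varphi_{\mathbf a}(\mathbf x)=\prod_i\varphi_{j,a_i}(x_i)$. Define $\beta:D_j^p\to C^p_{j+1}$ and $h:C_j^{p+1}\to C^p_{j+1}$ by
$$(\beta c)(\mathbf x)=\sum_{\mathbf a}\varphi_{\mathbf a}(\mathbf x)\,c(\mathbf a),$$
$$(hg)(\mathbf x)=\sum_{\mathbf a}\varphi_{\mathbf a}(\mathbf x)\sum_{i=0}^p(-1)^i\,g(x_0,\dots,x_i,a_i,\dots,a_p).$$
By (4) these are well defined, and they are morphisms in $\mathcal A$. Since $\sum_a\varphi_{j,a}=1$, the map $\beta$ is a chain map, and the prism identity gives $dh+hd=\beta\alpha-\theta$. Hence $\mathrm{Tel}\cong\operatorname{Cone}(1-\beta\alpha)$.

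Elementary row and column operations turn the endomorphism $\left(\begin{smallmatrix}1&\beta\\ \alpha&1\end{smallmatrix}\right)$ of $C\oplus D$ into either $(1-\beta\alpha)\oplus1$ or $1\oplus(1-\alpha\beta)$. So we can take $Z=\operatorname{Cone}(1-\alpha\beta)$. ∎

**Proof of Theorem A(1).** For a vector space $V$ of at most countable dimension, let $V^\wedge$ be the pro-vector space of its completions with respect to all seminorms. This is an additive functor. It is exact, because short exact sequences of vector spaces split.

Suppose $V=\bigoplus D_j$ with each $D_j$ finite-dimensional. Then the norms $\sum_j w(j)\|x_j\|$ are cofinal among seminorms. Weighted $\ell^1$ and $\ell^\infty$ spaces are mutually cofinal, as one sees by multiplying weights by $2^j$. Hence $\mathbf P(D)=(\bigoplus D)^\wedge$, naturally in $D$.

In particular, $V^\wedge=V$ if $\dim V<\infty$, and $V^\wedge\cong\{S_w(\mathrm{point})\}$ otherwise. In both cases $\varprojlim V^\wedge=V$.

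By Lemma 2, the map $\mathcal G^\bullet\to\mathbf E^\bullet$ is quasi-isomorphic to $\bigoplus Z\to(\bigoplus Z)^\wedge$. A complex of vector spaces is homotopy equivalent to its cohomology. So the map is quasi-isomorphic to
$$\bigoplus_qH^q(X)[-q]\longrightarrow\bigoplus_qH^q(X)^\wedge[-q].$$
Apply $R\varprojlim$ and use (2). ∎

The resulting isomorphism $H^q(\mathbf E^\bullet)\cong H^q(X)^\wedge$ is natural for inclusions of compact sets. Indeed, restriction is a chain map of the complexes $\mathrm{Tel}$ in $\mathcal A$, and so induces one of the complexes $Z$.

### Closed sets

**Proof of Theorem A(2) and A(3).** Let $X$ be closed, and put $X_r=X\cap\overline B(0,r)$ for $r\in\mathbb N$. We claim that
$$R\Gamma(X_\infty,\mathcal O)=R\varprojlim_rR\Gamma((X_r)_\infty,\mathcal O).\tag{5}$$
Let $K_r^p$ be the diagonal copy of $X_r$. Let $I_r\subset E^p$ be the vanishing ideal of $\overline B(0,r)^{p+1}$. For $f\in\mathcal Z(K^p)$, the tower $E^p/((f)+I_r)$ is surjective, and by a partition of unity its limit is $E^p/(f)$.

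As $f$ and $r$ vary, the ideals $(f)+I_r$ are mutually cofinal with the ideals $(f')$ for $f'\in\bigcup_r\mathcal Z(K^p_r)$. In one direction, $(f)+I_r$ contains $f^2+\rho^2$, where $\rho$ has zero set $\overline B(0,r)^{p+1}$. In the other, $f'\in\mathcal Z(K_r^p)$ gives $(f')\supset(ff')+I_{r+1}$. Interchanging derived limits in (2) proves (5).

The analogue of (5) holds for $\mathcal G^\bullet$, since germs along $X$ are the limit of the surjective tower of germs along the $X_r$. So the cone of the comparison map for $X$ is $R\varprojlim_rQ_r$, where $Q_r$ is the cone for $X_r$.

If all $L^p$ vanish, then every $Q_r$ is acyclic by part (1) of the theorem. Conversely, for the convergent sequence
$$X=\{0\}\cup\{1/j:j\ge1\},\tag{6}$$
part (1) gives $H^p(X_\infty,\mathcal O)=L^p$ and $H^p(X)=0$ for $p\geq1$. This proves A(3).

The compact case of A(2) follows from A(1). Suppose that $X$ is closed and locally contractible. Then it is a neighbourhood retract [D, IV.8.12]. Hence, for each $r$ and all large $r'$, the inclusion $X_r\subset X_{r'}$ factors through a finite polyhedron. The maps $H^q(X_{r'})\to H^q(X_r)$ then have finite rank, so they induce zero on the quotients $(H^q)^\wedge/H^q$. In the spectral sequence
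$$\varprojlim{}^p\big(H^q(X_r)^\wedge/H^q(X_r)\big)\Rightarrow H^{p+q}(Q_r),$$
such a transition map therefore vanishes on the initial page. A composite of $k+1$ of them vanishes on $H^k$. Thus $R\varprojlim Q_r=0$. ∎

## 5. Proof of Theorem C

Let $M$ be the ground model and $\kappa\ge\beth_\omega^M$. Let $G:\kappa\times\mathbb N\to\{1,2,\dots\}$ be generic over $M$ for the poset of finite partial functions. We work in $M[G]$, and identify $\alpha<\kappa$ with the weight $G(\alpha,\cdot)$.

Fix $I$ and write $S_w=S_w(I)$. We also allow the constant weight $\infty$, with $S_\infty$ the space of finitely supported sequences.

For $Y\subset\Omega$ and $u\in\Omega\cup\{\infty\}$, let $C^p(Y,u)$ be the space of alternating functions $c$ on $Y^{p+1}$ with $c(\sigma)\in S_{u\wedge\sigma}$. Here $u\wedge\sigma$ is the pointwise minimum of $u$ and the entries of $\sigma$. Give this complex the simplicial differential, and write $H^p(Y,u)$ for its cohomology. Then
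$$\varprojlim{}^pS_w=H^p(\Omega,\infty).$$
This is standard. The free inverse systems on the minima of tuples form a projective resolution of the constant system, because at $v$ they give the chain complex of the full simplex on $\{w:w\ge v\}$.

**Lemma 3.** If $A\subset\kappa$ is uncountable and $v\in\Omega$, then $H^0(A,v)=S_v$.

*Proof.* We have $H^0(A,v)=\bigcap_{\alpha\in A}S_{v\wedge\alpha}\supset S_v$. If $x\notin S_v$, then $v(i)\|x_i\|\to\infty$ along an infinite set $R\subset\mathbb N$. Both $v$ and $R$ lie in an extension of $M$ by countably many of the Cohen reals. Some $\alpha\in A$ is Cohen generic over that extension. Then $G(\alpha,i)\ge v(i)$ for infinitely many $i\in R$, so $x\notin S_{v\wedge\alpha}$. ∎

**Lemma 4 (propagation).** Let $A\subset Y\subset\Omega$ and $d\ge1$. Suppose that for every $v\in\Omega$ we have $H^0(A,v)=S_v$, and $H^q(A,v)=0$ for $0<q<d$. Then the restriction $H^d(Y,u)\to H^d(A,u)$ is injective.

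*Proof.* Consider the double complex of functions of $(\sigma,\tau)\in Y^{p+1}\times A^{q+1}$, alternating in each of $\sigma$ and $\tau$, with values in $S_{u\wedge\sigma\wedge\tau}$. Both $C^\bullet(Y,u)$ and $C^\bullet(A,u)$ map to its total complex.

Apply the hypothesis with $v=u\wedge\sigma$. It shows that the cone of the first map is acyclic in degrees below $d$. So the first map is injective on $H^d$.

If $c\in C^d(Y,u)$ is a cocycle, then the images of $c$ and $c|_A$ are cohomologous up to sign, via the cochain $(\sigma,\tau)\mapsto\pm c(\sigma,\tau)$ in total degree $d-1$. The lemma follows. ∎

**Lemma 5 (local triviality).** Let $d\ge1$. In $M$, let $\lambda\ge2^{\aleph_0}$ be a cardinal and let $B\subset\kappa$ have cardinality $\beth_{2d+1}(\lambda)^+$. Then every cocycle $c\in C^d(B,u)$ is a coboundary on some $A\subset B$ with $A\in M$ and $|A|=\lambda$.

*Proof.* For each $(d+1)$-element set $t\subset B$, choose $\nu(t)\in\mathbb N$ such that
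$$\|c(t)_i\|\le\frac{\nu(t)}{(u\wedge t)(i)}\qquad\text{for all }i.\tag{7}$$
Fix a name $\dot\nu$ for $\nu$ which is forced to be an $\mathbb N$-valued function on these sets.

*Step 1: homogenization.* We work in $M$ during this step. For each $t$, choose a countable maximal antichain deciding $\dot\nu(t)$. Choose a sequence $\xi_l(t)\in\kappa\times\mathbb N$, $l\in\mathbb N$, which lists every coordinate used by this antichain. By padding with repetitions of $(0,0)$, arrange that the second component of $\xi_l(t)$ is at most $l$.

The *code* of $t$ is the set of tuples $(m_0,\dots,m_{l-1};m)$ such that $\{\xi_j(t)\mapsto m_j:j<l\}$ is a condition forcing $\dot\nu(t)=m$.

Colour each $(2d+2)$-element subset of $B$ by two pieces of data. The first is the code of its first $d+1$ elements. The second is the pattern of all equalities $\xi_l(t)=\xi_{l'}(t')$, where $t,t'$ are subsets specified by their positions. There are at most $\lambda$ colours. The Erdős–Rado theorem
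$$\beth_{2d+1}(\lambda)^+\to(\lambda^+)^{2d+2}_\lambda$$
gives a homogeneous set $H\subset B$ of order type $\lambda^+$.

Any finite subset of $H$ can be padded by larger elements. Hence all $t\subset H$ have the same code, and the equalities $\xi_l(t)=\xi_{l'}(t')$ are invariant under increasing injections $t\cup t'\to H$.

The *depth* of $l$ is the least $e\le d+1$ such that $\xi_l(t)$, for $t\subset H$, depends only on the first $e$ elements of $t$. Thus $\xi_l(s)$ is defined for $s\subset H$ whenever $e\le|s|\le d+1$. By padding again, equalities between these values are also invariant under increasing injections.

If $l$ has depth $|s|+1$, then $\gamma\mapsto\xi_l(s\cup\{\gamma\})$ is injective on the elements $\gamma\in H$ above $s$. Otherwise invariance would make this map constant for every such $s$, and the depth would be smaller.

*Step 2: an extension property.* We return to $M[G]$. For subsets $s,s'\subset H$ of the same size, at most $d+1$, write $s\sim_is'$ if
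$$G(\xi_l(s))=G(\xi_l(s'))\quad\text{for all }l<i\text{ of depth at most }|s|.$$
For each $t\subset H$ of size $d+1$, finitely many of the values $G(\xi_l(t))$ force the value of $\nu(t)$. Since all codes agree, there is $i(t)$ such that
$$i\ge i(t)\ \text{ and }\ t\sim_it'\quad\Longrightarrow\quad\nu(t')=\nu(t).\tag{8}$$

**Claim.** Let $D\subset H$ be finite, $\pi:D\to H$ an increasing injection, and $\beta\in H$ above $D$. Let $R\in M$ be an infinite subset of $H$ above $\pi D$. Given $i\ge0$ and $k\ge1$, there is $\gamma\in R$ with $G(\gamma,i)=k$ such that, for all $s\subset D$ with $|s|\le d$,
$$s\sim_i\pi s\quad\Longrightarrow\quad s\cup\{\beta\}\sim_i\pi s\cup\{\gamma\}.$$

To prove this, let $p_\gamma$, for $\gamma\in R$, consist of the assignments
$$(\gamma,i)\mapsto k,\qquad\xi_l(\pi s\cup\{\gamma\})\mapsto G(\xi_l(s\cup\{\beta\})),$$
for all $s\subset D$ and all $l<i$ of depth $|s|+1$. The assignments of the second kind are consistent with each other, by invariance. They do not involve $(\gamma,i)$, because their coordinates have second component less than $i$. So $p_\gamma$ is a condition.

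The family $(p_\gamma)_{\gamma\in R}$ lies in $M$, since its definition uses only finitely many values of $G$. By the injectivity in Step 1, each coordinate occurs in only finitely many $p_\gamma$. Thus every condition is compatible with some $p_\gamma$. By genericity, some $p_\gamma\subset G$. This $\gamma$ works: indices of depth $|s|+1$ are handled by $p_\gamma$, and those of smaller depth by the assumption $s\sim_i\pi s$. The Claim is proved.

*Step 3: moving barycentres.* Let $A$ consist of the first $\lambda$ elements of $H$. In $M$, choose for each nonempty $\sigma\subset A$ with $|\sigma|\le d+1$ a set $R_\sigma\subset H$ of order type $\omega$ lying above $A$. Arrange that of any two of these sets one lies entirely below the other, and that $R_\tau$ is below $R_\sigma$ when $|\tau|<|\sigma|$. There is room, because $H$ has order type $\lambda^+$. Put $\beta_\sigma=\min R_\sigma$.

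A *string* is a set with at most $d+1$ elements of the form
$$\rho\cup\{\beta_{\sigma_1},\dots,\beta_{\sigma_r}\},\qquad\rho\subset\sigma_1\subsetneq\dots\subsetneq\sigma_r.$$
We allow $\rho=\emptyset$. We also allow $r=0$, in which case $\rho$ is any subset of $A$ of the permitted size.

For each $i,k$ there is an increasing injection $\pi_{ik}$ from $A\cup\{\beta_\sigma\}_\sigma$ to $H$ which fixes $A$ and satisfies
$$\pi_{ik}\beta_\sigma\in R_\sigma,\qquad G(\pi_{ik}\beta_\sigma,i)=k,\qquad s\sim_i\pi_{ik}s\ \text{ for every string }s.\tag{9}$$
Indeed, define $\pi_{ik}\beta_\sigma$ by recursion on $|\sigma|$, applying the Claim to $D=\sigma\cup\{\beta_\tau:\emptyset\ne\tau\subsetneq\sigma\}$, $\beta=\beta_\sigma$ and $R=R_\sigma$. This suffices, because a string with largest element $\beta_\sigma$ consists of $\beta_\sigma$ and a string contained in $D$.

*Step 4: the trivialization.* On augmented oriented chains in $A$, define barycentric subdivision and its usual homotopy by
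$$\operatorname{Sd}\sigma=\beta_\sigma*\operatorname{Sd}\partial\sigma,\qquad T\sigma=\beta_\sigma*(\sigma-T\partial\sigma),$$
where $*$ denotes the cone, $\operatorname{Sd}\emptyset=\emptyset$ and $T\emptyset=0$. Then $\partial T+T\partial=1-\operatorname{Sd}$. Since $c$ is a cocycle and $\pi_{ik}$ fixes $A$, we have, for $|\sigma|=d+1$,
$$c(\sigma)-c(\pi_{ik}T\partial\sigma)=c(\pi_{ik}\operatorname{Sd}\sigma).\tag{10}$$

If $|\tau|=d$, each simplex of $T\tau$ is a string whose vertices in $A$ belong to $\tau$. If $|\sigma|=d+1$, each simplex of $\operatorname{Sd}\sigma$ is a string with no vertex in $A$. So (7), (8) and (9) give
$$\|c(\pi_{ik}T\tau)_i\|\le\frac{C_\tau}{\min((u\wedge\tau)(i),\,k)},\qquad\|c(\pi_{ik}\operatorname{Sd}\sigma)_i\|\le\frac{C_\sigma}{\min(u(i),\,k)}.\tag{11}$$
These bounds hold for all $k$, and for all $i$ beyond a threshold depending only on $\tau$ or $\sigma$. The constants do not depend on $i$ or $k$.

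Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. For $i$ beyond the threshold of $\tau$, put
$$b(\tau)_i=\lim_{k\to\mathcal U}c(\pi_{ik}T\tau)_i,$$
taking the limit pointwise on $I$. Put $b(\tau)_i=0$ for the remaining $i$. By the first bound in (11), $b\in C^{d-1}(A,u)$.

By (10) and the second bound, the cocycle $\sigma\mapsto c(\sigma)-b(\partial\sigma)$ takes all its values in the single group $S_u$. A full simplex is acyclic for constant coefficients. So this cocycle is the coboundary of an $S_u$-valued cochain, and such a cochain lies in $C^{d-1}(A,u)$. ∎

**Proof of Theorem C.** In $M$, define $\lambda_0=2^{\aleph_0}$ and $\lambda_d=\beth_{2d+1}(\lambda_{d-1})^+$. All these cardinals are below $\beth_\omega$. We show by induction on $d\ge1$ that $H^d(Y,u)=0$ for all $u$, whenever $Y$ contains a set $B\subset\kappa$ with $B\in M$ and $|B|=\lambda_d$.

By Lemma 5, a given class vanishes on some $A\subset B$ with $A\in M$ and $|A|=\lambda_{d-1}$. By Lemma 3 and the induction hypothesis, $A$ satisfies the assumptions of Lemma 4. So the class is zero. Now take $Y=\Omega$ and $u=\infty$. ∎

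## 6. Theorem B in the Cohen model

We continue to work in $M[G]$. Statement (dR) follows from Theorems A(3) and C. For the other two statements we restrict to increasing unbounded weights, which are cofinal.

**Lemma 6.** Let $Y_0\supset Y_1\supset\cdots$ be sets. Let $g_w$ be bounded functions on $Y_0$, with values in a fixed finite-dimensional space, such that $\sup_{Y_j}|g_{w'}-g_w|=O(1/w(j))$ whenever $w'\ge w$. Then there is a bounded function $g$ on some $Y_{j_0}$ such that $\sup_{Y_j}|g-g_w|=O(1/w(j))$ for every $w$.

*Proof.* We may assume that the functions are real-valued. The sequences $(1_{Y_j}g_w)_j$ define an element of $\varprojlim_w\ell^\infty(Y_0)^{\mathbb N}/S_w(Y_0)$. Since $\varprojlim^1S_w(Y_0)=0$, this element comes from a single sequence $(x_j)$. The numbers $\sup_{Y_{j+1}}|x_{j+1}-x_j|$ are $O(1/w(j))$ for every $w$. So they vanish from some $j_0$ on. Take $g=x_{j_0}$. ∎

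**Proof of (Sum).** Let $(g_w)\in\varprojlim E/J_w$, and fix $m$. Apply Lemma 6 to the $m$-jets of the $g_w$ on $Y_j=W_j$, and call the resulting function $\gamma$. The uniform distance on $W_j$ from $\gamma$ to the set of $m$-jets of elements of $E$ is $O(1/w(j))$ for every $w$. So it is zero for large $j$. Hence $\gamma$ is the $m$-jet of a $C^m$ function $g$ near $K$, and (3) holds for this $m$. The germ of $g$ does not depend on $m$, because it is determined by (3) for $m=0$. Thus $(g_w)$ represents $g\in C_K^{(\infty)}$. ∎

**Proposition 7.** Let $\mathcal V$ be a vector bundle of rank $r$ on $X_\infty$, and let $x_0\in X$. Then $\mathcal V$ is trivial on $(X\cap\overline B)_\infty$ for some ball $B$ centred at $x_0$.

*Proof.* We may freely replace $X$ by its intersection with a closed ball about $x_0$. So assume that $X$ is compact, and use the notation of §4. The bundle is a compatible family of projective $E^0/J_w^0$-modules $\mathcal V_w$, with descent isomorphisms $\varepsilon$ over $E^1/J^1_w$.

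*Step 1: matrices.* After shrinking $X$, the module $\mathcal V_w/\mathfrak m_X\mathcal V_w$, which does not depend on $w$, is free. Fix a basis of it. The ideal $\mathfrak m_X/J_w^0$ lies in the Jacobson radical, because a function with no zeros on $X$ is invertible modulo any $f\in\mathcal Z(X)$. So the basis lifts to a basis $e_w$ of $\mathcal V_w$.

Write $\varepsilon(e_w(y))=e_w(x)g_w(x,y)$, where $g_w$ is a matrix of smooth functions. Then $g_w(a,a)=1$ for $a\in X$, and
$$g_w(x,y)g_w(y,z)\equiv g_w(x,z)\pmod{J^2_w}.\tag{12}$$
For $w'\ge w$, we have $e_{w'}=e_wh$ in $\mathcal V_w$ for a smooth matrix $h$ with $h|_X=1$, and
$$h(x)g_{w'}(x,y)\equiv g_w(x,y)h(y)\pmod{J^1_w}.\tag{13}$$

*Step 2: an exact cocycle on $X$.* By (13), Lemma 6 applies to the $g_w$ on $Y_j=W_j^1\cap X^2$. It gives a bounded matrix function $g$ with $g(a,a)=1$. By (12), the defect $g(a,b)g(b,c)-g(a,c)$ is $O(1/w(j))$ on $W_j^2\cap X^3$ for every $w$. So it vanishes there for large $j$.

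After shrinking $X$ again, $g$ is a cocycle on all of $X^2$. The earlier estimates persist, because the sets $W_j^p$ only shrink. Put $t(a)=g(a,x_0)$. This is a bounded function with invertible values, and
$$g_w(b,a)t(a)-t(b)=O(1/w(j))\quad\text{on }Y_j.\tag{14}$$

*Step 3: extension off $X$.* For $a\in X$, put $u_a(x)=g_w(x,a)t(a)$. Then
$$u_a(x)-u_b(x)=\big[g_w(x,a)-g_w(x,b)g_w(b,a)\big]t(a)+g_w(x,b)\big[g_w(b,a)t(a)-t(b)\big].$$
By (12) and (14), this is $O(1/w(j))$ in every $C^m$ norm on $B(z,\delta_j)$, uniformly in $z\in X$ and $a,b\in X\cap B(z,\delta_j)$.

Use the partitions of unity from Lemma 2 to define $y_0=0$ and $y_{j+1}=\sum_a\varphi_{j,a}u_a$. By (4), $y_{j+1}-u_z$ is $O(c_j/w(j))$ in every $C^m$ norm on $B(z,\delta_{j+1})$, uniformly in $z$. Here $c_j=\sum_a\|\varphi_{j,a}\|_{C^j}$ does not depend on $w$. So by taking $w$ large we can make both $y_j-u_z$ and $(1-\theta)y$ decay at any prescribed rate.

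By Lemma 1(b), for each $v$ and all sufficiently large $w\ge v$, there is a smooth matrix $U$ such that
$$\sup_{z\in X}\|U-u_z\|_{C^m(B(z,\delta_j))}=O(1/v(j))\quad\text{for every }m.\tag{15}$$

*Step 4: a horizontal basis.* By (15), $U|_X=t$. So $e_wU$ is a basis of $\mathcal V_v$.

Condition (15) determines $U$ modulo $J_v^0$. If $U'$ satisfies (15) for some $w'\ge w$, then $hU'$ satisfies it for $w$, by (13) and $h|_X=1$. So this basis of $\mathcal V_v$ is independent of all choices. A solution of (15) for a larger $v$ is also a solution for $v$, so the bases are compatible as $v$ varies.

Finally, on $B(z,\delta_j)^2$, relations (15) and (12) give
$$g_w(x,y)U(y)\approx g_w(x,y)g_w(y,z)t(z)\approx g_w(x,z)t(z)\approx U(x).$$
Each error is $O(1/v(j))$ in every $C^m$ norm, uniformly in $z$. Thus $g_w(x,y)U(y)\equiv U(x)$ modulo $J_v^1$. The bases are therefore preserved by $\varepsilon$, and they trivialize $\mathcal V$. ∎

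**Proof of (RH).** By the Serre–Swan correspondence, rank $r$ projective $E^p/(f)$-modules are the same as rank $r$ locally free sheaves over $C^\infty/(f)$ on $K^p\cong X$. A local system $\Lambda$ therefore defines a bundle $\Lambda\otimes\mathcal O$. Conversely, a bundle $\mathcal V$ has a sheaf $\operatorname{Sol}(\mathcal V)$ on $X$, consisting of the compatible families of local sections preserved by $\varepsilon$.

Over an open ball $B$, these constructions are unchanged if $X$ is replaced by $X\cap\overline B$. Indeed, let $\rho\ge0$ have zero set $\overline B$, and let $f$ and $f'$ cut out the diagonal copies of $X$ and $X\cap\overline B$ respectively. The functions $f^2+\rho(x_0)$ and $ff'$, where $x_0$ now denotes the first coordinate, show that the two systems of ideal sheaves are mutually cofinal over $B$.

Theorem A(1) in degree $0$ now gives $\operatorname{Sol}(\mathcal O)=\mathbb R_X$. By Proposition 7, every $\mathcal V$ is locally trivial. Hence $\operatorname{Sol}(\mathcal V)$ is a local system, and the natural maps
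$$\operatorname{Sol}(\mathcal V)\otimes\mathcal O\to\mathcal V,\qquad\Lambda\to\operatorname{Sol}(\Lambda\otimes\mathcal O)$$
are isomorphisms locally, and so globally. ∎

## 7. Theorem B under CH

In this section $S_w=S_w(\mathrm{point})$. This space is unchanged if finitely many values of $w$ are altered.

**Lemma 8 (CH).** For every $w_0\in\Omega$, the space $\varprojlim_{w\ge w_0}S_{w_0}/S_w$ has at least $2^{\aleph_1}$ elements.

*Proof.* By CH, we can extend $w_0$ to a sequence $(w_\alpha)_{\alpha<\omega_1}$ which is cofinal under eventual domination and satisfies $w_\beta/w_\alpha\to\infty$ for $\alpha<\beta$. We construct sequences $x_s$, for $s\in2^{<\omega_1}$, such that
$$x_\emptyset=0,\qquad x_{s'}-x_s\in S_{w_{|s|}}\ \text{ whenever }s'\text{ extends }s,$$
where $|s|$ is the length of $s$.

At successor stages, put $x_{s0}=x_s$ and $x_{s1}=x_s+1/w_{|s|}$. These differ modulo $S_{w_{|s|+1}}$.

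If $|s|$ is a limit, choose a strictly increasing sequence $\alpha_m$ converging to it. Put $y_m=x_{s|\alpha_m}$ and $d_m=y_{m+1}-y_m$. Choose $i_m\to\infty$ such that $|d_m(i)|\le2^{-m}/w_{\alpha_l}(i)$ for all $i\ge i_m$ and $l<m$. Then
$$x_s=y_0+\sum_m1_{[i_m,\infty)}\,d_m$$
satisfies $x_s-y_l\in S_{w_{\alpha_l}}$ for every $l$, as required.

The $2^{\aleph_1}$ branches of the tree give distinct elements of the limit. ∎

**Failure of (dR).** The cokernel of $\mathbb R^{\mathbb N}\to\varprojlim\mathbb R^{\mathbb N}/S_w$ is $L^1$. Under CH we have $|\mathbb R^{\mathbb N}|<2^{\aleph_1}$, so $L^1\ne0$ by Lemma 8. By Theorem A(1), the de Rham theorem fails for every compact set with an infinite Betti number.

**Failure of (RH).** Let $X$ be the convergent sequence (6). Every local system of constant rank on $X$ is trivial. A nonzero class in $H^1(X_\infty,\mathcal O)=L^1$ gives a non-split extension $0\to\mathcal O\to\mathcal V\to\mathcal O\to0$, and $\mathcal V$ is a vector bundle of rank two.

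Suppose that $\mathcal V$ were trivial. By Theorem A(1) in degree $0$, the surjection $\mathcal V\to\mathcal O$ would be given by two locally constant functions $a,b$ with no common zero. Then $(a,b)/(a^2+b^2)$ would split it, a contradiction. So $\mathcal V$ comes from no local system.

**Failure of (Sum).** Take $K=\{0\}\subset\mathbb R$, with $\psi_j$ and $z_j$ as in §3. Choose $w_0$ with $w_0(j)\ge2^j\|\psi_j\|_{C^j}$. The map $x\mapsto\sum_jx_j\psi_j$ sends $S_{w_0}$ into $E$, and sends $S_{w_0w}$ into $J_w$ for increasing $w$. Evaluation at the points $z_j$ is a left inverse, and it sends $J_w$ into $S_w$. Hence $\varprojlim S_{w_0}/S_w$ embeds in $\widehat{\mathcal O}_K$. By Lemma 8,
$$|\widehat{\mathcal O}_K|\ge2^{\aleph_1}>2^{\aleph_0}=|C_K^{(\infty)}|.$$
This completes the proof of Theorem B. ∎
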